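\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)},itemsep=3pt,topsep=3pt}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\LZ}{\mathrm{LZ}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Push}{Push}
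\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Dual}{Dual}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\title{Twists and the classification of six functor formalisms}
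\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the presentable six functor formalisms which have a prescribed pullback and tensor product satisfying the K\"unneth formula. A dualizability condition is necessary for their existence, and when it holds they correspond to the nullhomotopies of a canonical map from $K$-theory to the Brauer spectrum. Neither compactifications nor truncatedness are assumed. Along the way we construct, for every $3$-functor formalism, the twists by $K$-theory predicted by Dauser and Kuijper.

As an application, we decide their conjecture on functors into the category of kernels. It holds for K\"unneth formalisms and over every ordinary category, but it fails over finite groupoids. $K$-theory enters through the coherent form of Verdier's diagonal trick found by Fisher.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
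\tableofcontents

\section{Introduction}

Fix a category $\mc C$ with finite products and a wide subcategory $E$ which is stable under base change. Following Liu--Zheng \cite{LZ} and Mann \cite{Mann}, a \emph{$3$-functor formalism} is a lax symmetric monoidal functor
\[
\mc D:\Span(\mc C,E)\longrightarrow\Cat .
\]
With $\PrL$ in place of $\Cat$ all the expected right adjoints exist, and we speak of a \emph{presentable six functor formalism}. Restriction to the backward spans gives a functor $\mc D^*:\mc C^\op\to\CAlg(\Cat)$, which remembers $f^*$ and $\otimes$ and forgets $f_!$. In practice $\mc D^*$ is the part that is given. One would like to know whether pushforwards can be added to it, and in how many ways.

The usual answers begin by factoring the morphisms of $E$ into ``open'' and ``proper'' ones, for which $f_!$ is to be a left, respectively right, adjoint of $f^*$. This is how formalisms are constructed in \cite{LZ,Mann}. Confirming a conjecture of Scholze \cite[Appendix to Lecture VI]{Sch}, Dauser--Kuijper \cite{DK} showed that the outcome is the only formalism in which the two classes are cohomologically \'etale and cohomologically proper, provided the morphisms of $E$ are truncated. Cnossen--Lenz--Linskens \cite{CLL2} need truncatedness only for morphisms in both classes. They obtain a unique extension to a $2$-category of spans, where the adjunctions are part of the data. Neither result describes the space of all formalisms with a given $\mc D^*$.

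Dauser and Kuijper also observed that uniqueness fails without truncatedness, and they proposed an explanation. Suppose that $\mc C$ has finite limits and $E=\mc C$, and put $K(X)=\Omega|\Span(\mc C_{X/})|$. A natural map $\ell:K(X)\to\Pic\mc D(X)$ attaches an invertible object $\ell_f$ to each $f:X\to Y$, and the functors
\begin{equation}\label{eq:twist}
f_!(\ell_f\otimes-)
\end{equation}
should be the pushforwards of a new formalism. They left the construction of this formalism open, and included it in the following conjecture. Here $\LZ_{\mc D}$ is the symmetric monoidal category of kernels, in which a morphism from $X$ to $Y$ is an object of $\mc D(X\times Y)$.

\begin{conjecture}[{Dauser--Kuijper \cite[\S1.4]{DK}}]\label{conj}
For every $3$-functor formalism $\mc D:\Span(\mc C)\to\Cat$ there is a canonical equivalence
\begin{equation}\label{eq:conj}
\map_{\Fun(\mc C^\op,\CAlg(\Cat))}(K,\mc D^*)\simeq\map_{\CAlg(\Cat)_{\mc C^\op/}}(\Span(\mc C),\LZ_{\mc D}).
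\end{equation}
\end{conjecture}

In this paper we construct the twists \eqref{eq:twist}, classify the formalisms extending any $\mc D^*$ that satisfies the K\"unneth formula, and decide Conjecture~\ref{conj}.

The idea that makes this possible comes from Fisher \cite{Fis}. He calls a retractive object $X\to e\to X$ with $e\to X$ in $E$ a \emph{vector bundle}, and treats
\[
T_f=\big(X\xrightarrow{\ \Delta_f\ }X\times_YX\xrightarrow{\ \pr_1\ }X\big)
\]
as the tangent bundle of $f$. By making Verdier's diagonal trick coherent, he shows that two pushforwards which commute across Cartesian squares differ by a function of the class of $T_f$ in (partial) $K$-theory. This theorem does not answer our question, since two extensions of $\mc D^*$ need not commute with each other (Remark~\ref{rem:sharp}). What we use is its mechanism: an invertible quantity attached to the morphisms of $E$, multiplicative in composites and stable under base change, is the same thing as a function on the $K$-theory of vector bundles. Our task is to turn the coherence data of a six functor formalism, tensor products included, into such a quantity.

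\subsection{Main results}

We allow more general targets than $\Cat$ and $\PrL$. Call a symmetric monoidal category \emph{admissible} if it has geometric realizations and its tensor product preserves them in each variable.

\begin{definition}
Let $\mc V$ be admissible and let $A:\mc C^\op\to\CAlg(\mc V)$ be a functor.
\begin{enumerate}
\item $\Push(A)$ is the space of lax symmetric monoidal functors $\Span(\mc C,E)\to\mc V$ equipped with an identification of their restriction to $\mc C^\op$ with $A$.
\item $\pic_A(X)$ is the connective spectrum of invertible $A(X)$-modules, and $A^\times(X)=\Omega\pic_A(X)$ is the connective spectrum of units in $\map_{\mc V}(1,A(X))$.
\item $K(X)$ is the connective $K$-theory spectrum of vector bundles over $X$.
\end{enumerate}
\end{definition}

For $E=\mc C$ the two definitions of $K$ agree (Corollary~\ref{cor:Q}). When $A=\mc D^*$ takes values in $\CAlg(\PrL)$, the spectra $A^\times(X)$ and $\pic_A(X)$ are the Picard and Brauer spectra of $\mc D(X)$. Our first result needs no hypothesis on $A$ or $E$. For $\mc V=\Cat$ it produces the twisted formalisms \eqref{eq:twist}.

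\begin{maintheorem}[Theorem~\ref{thm:twist}]\label{main:twist}
The group $\map(K,A^\times)$ of maps of presheaves of connective spectra acts canonically on $\Push(A)$. An element $\ell$ replaces each pushforward $f_!$ by $f_!(\ell(T_f)\cdot-)$.
\end{maintheorem}

Say that $A$ satisfies the \emph{K\"unneth formula} if $A(X)\otimes_{A(Y)}A(Y')\to A(X\times_YY')$ is an equivalence whenever $X\to Y$ lies in $E$. Say that $A$ is \emph{dualizable along $E$} if $A(X)$ is a dualizable $A(Y)$-module for every $f:X\to Y$ in $E$. The dual is then an $A(X)$-module, which we denote by $\omega_f$.

\begin{maintheorem}[Theorem~\ref{thm:class}]\label{main:class}
Suppose that $E$ is closed under diagonals and that $A$ satisfies the K\"unneth formula.
\begin{enumerate}
\item If $\Push(A)$ is nonempty, then $A$ is dualizable along $E$.
\item If $A$ is dualizable along $E$, there is a canonical map $J_A:K\to\pic_A$ with $J_A(T_f)\simeq\omega_f$, and
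\[
\Push(A)\simeq\{\text{nullhomotopies of }J_A\}.
\]
\item If $\Push(A)$ is nonempty, the action of Theorem~\ref{main:twist} makes it a torsor under $\map(K,A^\times)$.
\end{enumerate}
\end{maintheorem}

Thus pushforwards are classified in the same way as the orientations of a Thom spectrum \cite{ABGHR}, with $J_A$ in the role of the $J$-homomorphism. The obstruction $J_A$ can be nonzero (Example~\ref{ex:J}). In two common situations there is no room for it.

\begin{maincorollary}[Corollary~\ref{cor:unique}]\label{main:unique}
In the situation of Theorem~\ref{main:class}, suppose that every morphism of $E$ is truncated, or that every $E_{/X}$ has countable products. Then $\Push(A)$ is contractible if $A$ is dualizable along $E$, and empty otherwise.
\end{maincorollary}

\begin{remark}
For truncated $E$, the existence half of Corollary~\ref{main:unique} is close to known results. It can be viewed as ambidexterity \cite{HL} for $X\mapsto\Mod_{A(X)}$, combined with the universality of spans proved by Harpaz \cite{Har} and Cnossen--Lenz--Linskens \cite{CLL1}. Those arguments are inductions on the truncation level, and Theorem~\ref{main:class} says what replaces them in general. The uniqueness half differs from \cite{DK,CLL2} in both directions. It requires the K\"unneth formula, but it requires no factorizations and imposes no condition on the competing formalism.
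\end{remark}

We now return to Conjecture~\ref{conj}. Given $\mc D$, let $\mc D^\flat(X)$ be the space of pairs $(W\to X,\ M\in\mc D(W)^\simeq)$. This is again a $3$-functor formalism, and it has the same invertible objects as $\mc D$. A kernel for $\mc D^\flat$ is a kernel for $\mc D$ together with a presentation as a pushforward.

\begin{maintheorem}[Theorems~\ref{thm:true} and~\ref{thm:false}]\label{main:conj}
Let $\mc C$ have finite limits and let $E=\mc C$.
\begin{enumerate}
\item Conjecture~\ref{conj} holds for presentable six functor formalisms satisfying the K\"unneth formula, and for all $\mc D$ when $\mc C$ is an ordinary category.
\item For all $\mc C$ and $\mc D$, the equivalence \eqref{eq:conj} holds with $\LZ_{\mc D^\flat}$ in place of $\LZ_{\mc D}$.
\item Conjecture~\ref{conj} is false in general. On finite groupoids there is a stable presentable six functor formalism for which the left side of \eqref{eq:conj} is contractible and the right side has infinitely many components.
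\end{enumerate}
\end{maintheorem}

\begin{remark}
The prediction that $K$-theory governs non-uniqueness is due to Dauser--Kuijper, as is the example of the determinant of the cotangent complex which appears below. If $E=\mc C$ and tensor products are ignored, a universal twist can be read off from Fisher's labeled span category \cite[\S6.2]{Fis}. Monoidal refinements are not proved there, and they are essential for Theorems~\ref{main:twist} and~\ref{main:class}.
\end{remark}

\subsection{The classification in examples}

\subsubsection{Quasi-coherent sheaves}
On affine derived schemes, $\QCoh$ carries a six functor formalism with $f_!=f_*$. Under a finiteness condition we can list all the others. Write $\mathbb T_f$ for the tangent complex of $f$, and $\det\mathbb T_f$ for its determinant, placed in degree zero.

\begin{maintheorem}[\S\ref{sec:qcoh}]\label{main:qcoh}
Let $k$ be a field of characteristic zero, let $\mc C$ be the opposite of the category of compact connective $\mathbb E_\infty$-$k$-algebras, and let $E=\mc C$. The space of presentable six functor formalisms extending $\QCoh$ is equivalent to
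\[
\{(a,b)\in\mathbb Z^2: a\equiv b \bmod 2\}\times Bk^\times .
\]
On the component $(a,b)$ one has $f_!M\simeq f_*\big(M\otimes(\det\mathbb T_f)^{\otimes b}[a\rk\mathbb T_f]\big)$.
\end{maintheorem}

If one allows all $\aleph_1$-compact connective algebras, then $\mc C$ has countable limits. By Corollary~\ref{main:unique}, only the formalism with $f_!=f_*$ remains.

\subsubsection{Topological spaces}
Sheaves of spectra on locally compact Hausdorff spaces form a six functor formalism satisfying the K\"unneth formula; see \cite[\S2]{LV}. After bounding the size of the spaces, Corollary~\ref{main:unique} shows that it is the only presentable formalism with this pullback and tensor product. The relations $p_!\simeq p_*$ for proper maps and $j^!\simeq j^*$ for open embeddings need not be imposed.

\vspace{\baselineskip}
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} collects facts about spans, modules and cosimplicial categories. In Section~\ref{sec:pres} we present $\Push(A)$ as a limit of spaces of linear maps between invertible modules. Section~\ref{sec:twist} computes the corresponding limit of Picard groups by the diagonal trick, which gives Theorem~\ref{main:twist}. Section~\ref{sec:class} proves the classification and Theorem~\ref{main:qcoh}, and Section~\ref{sec:conj} treats Conjecture~\ref{conj}.

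\vspace{\baselineskip}
\noindent\textbf{Notation and conventions.}
\begin{itemize}
\item Category means $\infty$-category. Large categories are regarded as small in a larger universe when we form presheaves on them.
\item A \emph{geometric setup} $(\mc C,E)$ is a small category with finite products and a wide subcategory, such that pullbacks of morphisms of $E$ exist and lie in $E$. We say that $E$ is \emph{closed under diagonals} if $f\in E$ implies $\Delta_f\in E$. In that case $E_{/X}$ is a full subcategory of $\mc C_{/X}$, closed under finite limits.
\item Grouplike commutative monoids in spaces are identified with connective spectra. Limits and loops of connective spectra are formed in connective spectra.
\item For a commutative algebra $R$, we write $\Pic(R)$ for the group of invertible $R$-modules.
\item $[\bullet]$ is the tautological cosimplicial category, and $\langle i\rangle:[0]\to[n]$ picks out the vertex $i$.
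\end{itemize}

\section{Categorical preliminaries}\label{sec:prelim}

This section contains the formal tools used later. The first two subsections are recollections.

\subsection{Spans and chains}

Let $P_n(\mc C,E)$ be the category whose objects are the chains $x=(x_0\to\dots\to x_n)$ in $E$, and whose morphisms are the natural transformations in $\mc C$ with Cartesian naturality squares. These form a simplicial category with $P_0=\mc C$. The following is the universal property of spans, due to Liu--Zheng \cite{LZ}. A model-independent proof is in \cite[\S6.1.2]{Fis}, where the levelwise nerve of $P_\bullet$ is called $\mathrm{Pull}(\mc C,E)$.

\begin{theorem}\label{thm:LZ}
Naturally in $(\mc C,E)$ and in a category $\mc X$, there is an equivalence
\[
\map(\Span(\mc C,E),\mc X)\simeq\map_{\Fun(\Delta,\Cat)}\big([\bullet],\Fun(P_\bullet(\mc C,E)^\op,\mc X)\big).
\]
In degree $0$ it is restriction to $\mc C^\op$, and in degree $1$ it records the images of the forward spans.
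\end{theorem}

Tensor products are handled by the standard device of \cite{LZ,Mann}. Put $\widehat{\mc C}=((\mc C^\op)^\sqcup)^\op$. Its objects are finite tuples of objects of $\mc C$. A morphism $(Y^b)_{b\in J}\to(X^a)_{a\in I}$ is a partially defined map $\phi$ from $I$ to $J$ together with maps $Y^{\phi(a)}\to X^a$. Let $\widehat E$ consist of the morphisms for which $\phi$ is a bijection and all components lie in $E$. Then $(\widehat{\mc C},\widehat E)$ is a geometric setup, and $\Span(\widehat{\mc C},\widehat E)\to\mathrm{Fin}_*$ is the operad $\Span(\mc C,E)^\otimes$. We set
\[
\mc O_n=P_n(\widehat{\mc C},\widehat E)^\op .
\]
An object of $\mc O_n$ is a tuple of chains, and an operation $(x^1,\dots,x^r)\to y$ is a Cartesian transformation $y\to x^1\times\dots\times x^r$. So $\mc O_n$ is the operad underlying $P_n(\mc C,E)^\op$, made symmetric monoidal by the pointwise product. In particular $\mc O_0=(\mc C^\op)^\sqcup$.

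\begin{remark}\label{rem:hat}
Let $\mc A$ have finite products. By \cite[2.4.1.7, 2.4.3.18]{HA}, the category of functors $M:\mc C^\op\to\CMon(\mc A)$ is equivalent to the full subcategory of functors $\widehat M:\mc O_0\to\mc A$ which take tuples to products. If $\mc A$ is semiadditive, then $\CMon(\mc A)\simeq\mc A$, and such a functor is determined by its restriction to $\mc C^\op$.
\end{remark}

\subsection{Modules}

Let $\mc V$ be admissible and let $\mc O\to\mathrm{Fin}_*$ be an operad. The category $\mc W=\Alg_{\mc O}(\mc V)$ is admissible, with tensor products and realizations computed pointwise \cite[3.2.3.1, 3.2.4.4]{HA}.

Let $R\in\CAlg(\mc W)$. For a tuple $x=(x^a)$ in $\mc O$ put $\Mod_{R(x)}=\prod_a\Mod_{R(x^a)}(\mc V)$. This is a functor $\mc O\to\CAlg(\Cat)$, in which an operation $(x^a)\to y$ acts by
\[
(N^a)\longmapsto R(y)\otimes_{\bigotimes_aR(x^a)}\textstyle\bigotimes_aN^a .
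\]
Forming $\mc O$-algebras commutes with forming modules, as both are defined by functor categories. Hence $\Mod_R(\mc W)$ is the category of those sections of the associated coCartesian fibration which are coCartesian over the inert maps, with the pointwise tensor product; compare \cite[\S5]{LNP}. This description is natural for restriction in $\mc O$ and extension of scalars in $R$. Call a module \emph{coCartesian} if the section is coCartesian over all maps.

\begin{lemma}\label{lem:pic}
An $R$-module in $\mc W$ is dualizable, respectively invertible, if and only if it is coCartesian and pointwise dualizable, respectively invertible. Consequently $\Pic(R)\simeq\lim_{x\in\mc O}\Pic(R(x))$, naturally in $\mc O$ and $R$.
\end{lemma}

\begin{proof}
The coCartesian modules form the full symmetric monoidal subcategory $\lim_x\Mod_{R(x)}$, where both properties are detected pointwise \cite[4.6.1.11]{HA}. Conversely, a map $x\to y$ gives a monoidal transformation between two symmetric monoidal functors $\Mod_R(\mc W)\to\Mod_{R(y)}$. Such a transformation is invertible on dualizable objects.
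\end{proof}

Now let $R\to B$ be a map of commutative algebras in any admissible category, with $B$ dualizable as an $R$-module. Write $f^*$ and $f_*$ for extension and restriction of scalars.

\begin{definition}
Let $L$ be a $B$-module and $N$ an $R$-module. An $R$-linear map $t:f_*L\to N$ is \emph{perfect} if the map $L\to B^\vee\otimes_RN$ adjoint to $B\otimes_RL\to L\xrightarrow{t}N$ is an equivalence.
\end{definition}

Perfect maps are preserved by base change in $R$, and by symmetric monoidal functors which preserve realizations.

\begin{lemma}\label{lem:perfect}
The functor $f_*$ has a right adjoint $f^!$, with $f_*f^!N\simeq B^\vee\otimes_RN$. A map $f_*L\to N$ is perfect if and only if its adjoint $L\to f^!N$ is an equivalence. Moreover $f^!N\simeq f^!R\otimes_Bf^*N$.
\end{lemma}

\begin{proof}
Embed $\Mod_R$ into its presheaves, with Day convolution. There the forgetful functor from $B$-modules has the right adjoint $N\mapsto\underline{\mathrm{Hom}}(B,N)\simeq B^\vee\otimes N$, which preserves representable objects. The map in the definition of perfectness underlies the adjoint of $t$. This proves the first two claims. For the third, tensoring the counit $f_*f^!R\to R$ with $N$ gives a perfect map.
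\end{proof}

\subsection{Cosimplicial categories}

The next lemma says that maps out of $[\bullet]$ only see the longest edge in each degree.

\begin{lemma}\label{lem:long}
Let $H^\bullet\to\bar H^\bullet$ be a map of cosimplicial categories with $H^0\simeq\bar H^0\simeq\ast$. Let $h_i\in H^n$ and $\bar h_i\in\bar H^n$ be the images of the unique objects under $\langle i\rangle$. If
\[
\map_{H^n}(h_0,h_n)\longrightarrow\map_{\bar H^n}(\bar h_0,\bar h_n)
\]
is an equivalence for all $n$, then so is $\map([\bullet],H^\bullet)\to\map([\bullet],\bar H^\bullet)$.
\end{lemma}

\begin{proof}
The space $\map([\bullet],H^\bullet)$ is the limit of the spaces $Z_n$ of natural maps over $\Delta_{\le n}$, and $Z_0\simeq\ast$. By the Reedy decomposition \cite[A.2.9.14--16]{HTT}, each fiber of $Z_n\to Z_{n-1}$ is the space of diagonal fillers of a square
\[
\begin{tikzcd}
\partial[n]\arrow[r]\arrow[d]&H^n\arrow[d]\\
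{[n]}\arrow[r]&\lim_{[n]\twoheadrightarrow[k],\,k<n}H^k ,
\end{tikzcd}
\]
where $\partial[n]$ is the category generated by $\partial\Delta^n$.

Write $[1]_S$ for the category with objects $0,1$, a space $S$ of maps from $0$ to $1$, and no other nonidentity maps. The simplicial categories $\mathfrak C[\partial\Delta^n]\subseteq\mathfrak C[\Delta^n]$ differ only in the maps from $0$ to $n$, where the inclusion is that of the boundary of an $(n-1)$-cube. So $\partial[n]\to[n]$ is a pushout of $[1]_{S^{n-2}}\to[1]$, attached at the objects $0$ and $n$. (Here $S^{-1}=\emptyset$.) The space of fillers is therefore a space of lifts of $S^{n-2}\to\ast$ against
\[
\map_{H^n}(h_0,h_n)\longrightarrow\lim_{[n]\twoheadrightarrow[k],\,k<n}\map_{H^k}(h_0,h_k),
\]
because surjections preserve the first and last vertices. By hypothesis this map is the same for $H$ and $\bar H$. We conclude by induction on $n$.
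\end{proof}

We will also compare two indexing categories. In the twisted arrow category $\Tw(\Delta)$, a morphism from $\alpha':[m']\to[n']$ to $\alpha:[m]\to[n]$ is a factorization $\alpha=\beta\alpha'\gamma$. Let $\mc I$ be the category of pairs $(n,i)$ with $i\in[n]$, where a morphism $(n',i')\to(n,i)$ is a map $\beta:[n']\to[n]$ with $i\le\beta(i')$. This is the coCartesian unstraightening of $[n]\mapsto[n]^\op$. There are functors
\[
\Tw(\Delta)\xrightarrow{\ q\ }\mc I\xleftarrow{\ z\ }\Delta,\qquad q(\alpha)=(n,\alpha(m)),\qquad z([n])=(n,0).
\]

\begin{lemma}\label{lem:initial}
For any diagram $F$ of spaces indexed by $\mc I$, restriction gives equivalences
\[
\lim_{\Tw(\Delta)}F\circ q\xleftarrow{\ \simeq\ }\lim_{\mc I}F\xrightarrow{\ \simeq\ }\Tot F(\bullet,0).
\]
\end{lemma}

\begin{proof}
We check that the comma categories over $(n,i)$ are weakly contractible. For $z$ we obtain $\Delta_{/\{i,\dots,n\}}$, which has a terminal object. For $q$ we obtain the category of pairs $(\alpha':[m']\to[n'],\ \beta:[n']\to[n])$ with $i\le\beta\alpha'(m')$. The natural map $(\alpha',\beta)\to(\beta\alpha',\id)$ retracts it onto the full subcategory where $\beta=\id$, and in that subcategory $(\id,\id)$ is initial.
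\end{proof}

\section{Presentations of pushforwards}\label{sec:pres}

Fix a geometric setup $(\mc C,E)$, an admissible $\mc V$, and a functor $A:\mc C^\op\to\CAlg(\mc V)$. The projection formula says that $f_!:A(X)\to A(Y)$ is $A(Y)$-linear. The goal of this section is a description of $\Push(A)$ in which this linearity is built in.

\subsection{A cosimplicial description}

Put $\mc W^n=\Alg_{\mc O_n}(\mc V)$, the category of lax symmetric monoidal functors $P_n(\mc C,E)^\op\to\mc V$. This is a cosimplicial admissible category. In degree zero we have $\mc W^0\simeq\Fun(\mc C^\op,\CAlg(\mc V))$, whose tensor product is the coproduct. So $A$ is a commutative algebra in $\mc W^0$ in a unique way.

Restriction along the evaluation functors $\ev_i:P_n\to\mc C$ gives a chain of commutative algebras
\[
A_n\longrightarrow\dots\longrightarrow A_1\longrightarrow A_0\quad\text{in }\mc W^n,\qquad A_i(x)=A(x_i),
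\]
which is natural in $[n]$. Let $u:\mc C\to P_n$ be the inclusion of the constant chains. The functors $u^*$ form a map from $\mc W^\bullet$ to the constant cosimplicial category $\mc W^0$. Denote its fiber over $A$ by $\mc W_A^\bullet$.

\begin{proposition}\label{prop:cosimp}
There is an equivalence $\Push(A)\simeq\map([\bullet],\mc W^\bullet_A)$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:LZ} to $(\widehat{\mc C},\widehat E)$, with targets $\mc V^\otimes$ and $\mathrm{Fin}_*$. Functors $\Span(\mc C,E)^\otimes\to\mc V^\otimes$ over $\mathrm{Fin}_*$ then correspond to maps $[\bullet]\to\Fun_{/\mathrm{Fin}_*}(\mc O_\bullet,\mc V^\otimes)$. The inert maps of $\Span(\mc C,E)^\otimes$ come from $\mc O_0$. So such a functor is a map of operads if and only if its restriction $F$ to $\mc O_0$ is one, and in that case every vertex $F\circ\ev_i$ lies in $\mc W^n$. Thus $\map([\bullet],\mc W^\bullet)$ is the space of lax symmetric monoidal functors $\Span(\mc C,E)\to\mc V$.

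Since $[0]$ is terminal in $\Delta$, the space of maps from $[\bullet]$ to the constant diagram $\mc W^0$ is $(\mc W^0)^\simeq$, and $u^*$ induces restriction to $\mc C^\op$. Now take the fiber over $A$.
\end{proof}

\subsection{Linearization}

Restriction of scalars makes $i\mapsto\Mod_{A_i}(\mc W^n)$ a functor on $[n]$. Let $\mc H^n\to[n]$ be the full subcategory of its coCartesian unstraightening spanned by the pairs $(i,L)$ with $L$ an invertible $A_i$-module. For $i\le j$, a morphism $(i,L)\to(j,N)$ is an $A_j$-linear map $L\to N$. The structure maps of $\mc W^\bullet$ commute with restriction of scalars and preserve invertible modules. So we obtain a cosimplicial category $\mc H^\bullet$ with a forgetful map $\mc H^\bullet\to[\bullet]\times\mc W^\bullet$.

\begin{definition}
For $\alpha:[m]\to[n]$, let $\Sec(\alpha)$ be the space of lifts of $\alpha$ to $\mc H^n$. This is a functor on $\Tw(\Delta)$.
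\end{definition}

A point of $\Sec(\alpha)$ is a sequence $L_0\to\dots\to L_m$ in $\mc W^n$, where $L_k$ is an invertible $A_{\alpha(k)}$-module and $L_{k-1}\to L_k$ is $A_{\alpha(k)}$-linear.

\begin{theorem}[Linearization]\label{thm:linear}
Forgetting the module structures gives an equivalence
\[
\lim_{\alpha\in\Tw(\Delta)}\Sec(\alpha)\simeq\map([\bullet],\mc H^\bullet)\xrightarrow{\ \simeq\ }\Push(A).
\]
\end{theorem}

A map $A_i\to A_j$ in $\mc W^n_A$ need not be linear when $j<n$. For $j=n$ linearity is automatic, and by Lemma~\ref{lem:long} this will be enough.

\begin{lemma}\label{lem:EH}
For all $A_n$-modules $F$ and $G$ in $\mc W^n$, the following square is Cartesian:
\begin{equation}\label{eq:EH}
\begin{tikzcd}
\map_{A_n}(F,G)\arrow[r]\arrow[d]&\map_{\mc W^n}(F,G)\arrow[d]\\
\map_A(u^*F,u^*G)\arrow[r]&\map_{\mc W^0}(u^*F,u^*G).
\end{tikzcd}
\end{equation}
\end{lemma}

\begin{proof}
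Let $R\in\mc W^0$ and $F',G\in\mc W^n$. The unit of $\mc W^0$ is initial, so there are canonical maps $R\to R\otimes u^*F'$ and $F'\to\ev_n^*R\otimes F'$. We claim that they induce an equivalence
\begin{equation}\label{eq:coprod}
\map(\ev_n^*R\otimes F',G)\simeq\map(R,u^*G)\times\map(F',G).
\end{equation}
None of these spaces changes when $\mc V$ is embedded into its presheaves, so for this claim we may assume that $\mc V$ is presentably symmetric monoidal. Then $\mc W^n$ is the category of commutative algebras for the Day convolution $\circledast$ on $\Fun(P_n^\op,\mc V)$ \cite{Gla}, and $u^*$ has the left Kan extension $u_!$ as a left adjoint. The right side of \eqref{eq:coprod} is corepresented by the coproduct $u_!R\circledast F'$. We must show that the induced map $u_!R\circledast F'\to\ev_n^*R\otimes F'$ is an equivalence.

The value of $u_!R\circledast F'$ at $x$ is the colimit of $R(S)\otimes F'(y)$ over the opposite of the category of Cartesian transformations $x\to u(S)\times y$. The projection $u(S)\times y\to y$ is Cartesian. So such a transformation is the same as a map $x_n\to S$ together with a Cartesian transformation $x\to y$. The initial one has $S=x_n$ and $y=x$, and the colimit is $R(x_n)\otimes F'(x)$. On this term the comparison map is the tensor product of the composites
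\begin{gather*}
R(x_n)\to R(x_n)\otimes R(x_n)\to R(x_n\times x_n)\to R(x_n),\\
F'(x)\to F'(u(x_n))\otimes F'(x)\to F'(u(x_n)\times x)\to F'(x),
\end{gather*}
whose first arrows insert a unit. In each line the first two arrows compose to pullback along a projection, and the third is pullback along a section of that projection. Both composites are therefore identities, which proves \eqref{eq:coprod}.

Compare \eqref{eq:coprod} for $R=A$ with its counterpart for $n=0$. We find that the square
\[
\begin{tikzcd}
\map(A_n\otimes F',G)\arrow[r]\arrow[d]&\map(F',G)\arrow[d]\\
\map(A\otimes u^*F',u^*G)\arrow[r]&\map(u^*F',u^*G)
\end{tikzcd}
\]
is Cartesian. Paste it to the right of \eqref{eq:EH} for the free module $F=A_n\otimes F'$. The horizontal maps of the resulting rectangle are equivalences, so \eqref{eq:EH} is Cartesian for free modules. Every module is a geometric realization of free ones, and all four corners of \eqref{eq:EH} take realizations in $F$ to limits.
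\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The space $\map([\bullet],\mc H^\bullet)$ is the limit of $\map([m],\mc H^n)$ over $\Tw(\Delta)$. It maps to $\map([\bullet],[\bullet])\simeq\ast$ with fiber $\lim\Sec$. This gives the first equivalence.

Next we show that $\mc H^0\simeq\ast$. By Lemma~\ref{lem:pic} its core is a limit over $\mc O_0$. The empty tuple is initial in $\mc O_0$, so this limit is contractible. The $A$-linear endomorphisms of $A$ form the space $\map_{\mc W^0}(1,A)$, which is also contractible.

The composite $\mc H^\bullet\to\mc W^\bullet\to\mc W^0$ factors through $\mc H^0$, so the forgetful map lifts to $\mc H^\bullet\to\mc W_A^\bullet$. In the notation of Lemma~\ref{lem:long} we have $h_i=(i,A_i)$, and the map on longest edges is
\[
\map_{A_n}(A_0,A_n)\longrightarrow\map_{\mc W^n}(A_0,A_n)\times_{\map_{\mc W^0}(A,A)}\{\id\}.
\]
It is an equivalence by Lemma~\ref{lem:EH}. Lemma~\ref{lem:long} and Proposition~\ref{prop:cosimp} finish the proof.
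\end{proof}

\begin{remark}\label{rem:traces}
In degree $1$, a point of $\Push(A)$ gives an $A_1$-linear map $A_0\to A_1$. Its value at $f:X\to Y$ is an $A(Y)$-linear map $t_f:A(X)\to A(Y)$ refining $f_!$. In degree $n$, the edge from $i$ to $j$ has the value $t_{x_i\to x_j}$ at a chain $x$. Degrees $0$ and $2$ give homotopies of module maps
\[
t_{\id}\simeq\id,\qquad t_{gf}\simeq t_g\circ t_f .
\]
If $A$ satisfies the K\"unneth formula, naturality in $P_1$ shows that $t_{\bar f}\simeq A(Y')\otimes_{A(Y)}t_f$, where $\bar f$ is the base change of $f$ along $Y'\to Y$.
\end{remark}

\section{The twisting action}\label{sec:twist}

A point of $\Sec(\alpha)$ can be tensored with an invertible module over the last algebra $A_{\alpha(m)}$. In this section we compute the limit of these groups of invertible modules, and find $\map(K,A^\times)$.

\subsection{Vector bundles}

We recall the definitions of \cite[\S\S4.2--4.3]{Fis}. For $T\in\mc C$, let $\Vect(T)$ be the category of retractive objects $T\to e\to T$ whose projection lies in $E$. With the maps lying in $E$ as fibrations, it is a co-Waldhausen category \cite{Bar}, and it depends contravariantly on $T$.

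Let $S_n\Vect(T)$ be the space of diagrams $(e_{ij})_{0\le i\le j\le n}$ in $\Vect(T)$, covariant in both indices, such that each $e_{ii}$ is the zero object $T$, the maps $e_{ij}\to e_{i+1,j}$ lie in $E$, and all rectangles are Cartesian. The product of vector bundles makes $S_\bullet\Vect(T)$ a simplicial commutative monoid. By definition its realization is $BK(T)$. A vector bundle is a point of $S_1\Vect(T)$, and so gives a point of $K(T)$.

\subsection{The diagonal trick}

Give $\mc C_{T/}$ the class of maps lying over $E$. An object of $P_n(\mc C_{T/},E)$ is a chain $x$ together with a map $T\to x_0$. We attach to it the diagram
\[
\tau(x)_{ij}=x_i\times_{x_j}T .
\]
This is the pullback to $T$ of the tangent bundle of $x_i\to x_j$. Cartesian transformations induce equivalences on these fiber products, so we obtain a functor $\tau:P_n(\mc C_{T/},E)\to S_n\Vect(T)$. It is natural in $[n]$ and $T$, and compatible with products.

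The following lemma is the form in which we use Fisher's idea. The same fiber products define his twist--horizontal factorization \cite[\S5.3]{Fis}. We only need a statement about realizations, and that has a short proof.

\begin{lemma}[Diagonal trick]\label{lem:trick}
The functor $\tau$ induces an equivalence $|P_n(\mc C_{T/},E)|\simeq S_n\Vect(T)$.
\end{lemma}

\begin{proof}
Let $\sigma$ send a diagram $e$ to its last column $e_{0n}\to\dots\to e_{nn}=T$, placed under $T$ by the zero sections. Then $\tau\sigma\simeq\id$, because $e_{ij}\simeq e_{in}\times_{e_{jn}}T$. In the other direction, $\sigma\tau(x)$ is the base change of $x$ along $T\to x_n$. Its projection to $x$ is a natural transformation $\sigma\tau\Rightarrow\id$ of endofunctors of $P_n(\mc C_{T/},E)$.
\end{proof}

\begin{corollary}\label{cor:Q}
There is an equivalence of connective spectra $K(T)\simeq\Omega|\Span(\mc C_{T/},E)|$, natural in $T$.
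\end{corollary}

\begin{proof}
Taking $\mc X$ to be a groupoid in Theorem~\ref{thm:LZ} shows that $|\Span(\mc C_{T/},E)|$ is the realization of $[n]\mapsto|P_n(\mc C_{T/},E)|$. Now apply Lemma~\ref{lem:trick}. Both steps respect the monoid structures given by products.
\end{proof}

Let $G$ be a presheaf of connective spectra on $\mc C$, extended to $\widehat G$ on $\widehat{\mc C}$ as in Remark~\ref{rem:hat}. Define a functor on $\mc I$ by
\[
F_G(n,i)=\lim_{x\in\mc O_n}\widehat G(x_i).
\]
A morphism $\beta:(n',i')\to(n,i)$ acts by restriction along $\mc O_n\to\mc O_{n'}$, followed by pullback along $x_i\to x_{\beta(i')}$.

\begin{proposition}\label{prop:cocycle}
There is an equivalence of cosimplicial groups $F_G(\bullet,0)\simeq\map(S_\bullet\Vect,G)$, where the maps are maps of presheaves of commutative monoids. In degree $1$, evaluation at $f$ corresponds to evaluation at $T_f$. Consequently
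\[
\lim_{\Tw(\Delta)}F_G\circ q\simeq\map(K,\Omega G).
\]
\end{proposition}

\begin{proof}
By the Yoneda lemma, $F_G(n,0)$ is the space of maps $Q_n\to\widehat G$ of presheaves on $\widehat{\mc C}$, where
\[
Q_n(T)=\colim_{x\in P_n(\widehat{\mc C},\widehat E)}\map(T,x_0)\simeq|P_n(\widehat{\mc C}_{T/},\widehat E)| .
\]
This is natural in $[n]$. Lemma~\ref{lem:trick}, applied to $(\widehat{\mc C},\widehat E)$, identifies $Q_\bullet$ with the $S_\bullet$-construction on vector bundles in $\widehat{\mc C}$.

A vector bundle over a tuple $(T^a)$ is a tuple of vector bundles over the $T^a$. Co-Waldhausen categories form a semiadditive category, so Remark~\ref{rem:hat} shows that $Q_\bullet=\widehat{S_\bullet\Vect}$ for the monoid structure given by the product. The full faithfulness in Remark~\ref{rem:hat} now gives the first claim. Evaluation at $f:X\to Y$ is evaluation at the point $(f,\id_X)$ of $Q_1(X)$, which $\tau$ sends to $X\times_YX=T_f$.

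Finally, by Lemma~\ref{lem:initial} the limit in question is
\[
\Tot\map(S_\bullet\Vect,G)\simeq\map(BK,G)\simeq\map(K,\Omega G).\qedhere
\]
\end{proof}

\subsection{Construction of the twists}

\begin{construction}\label{con:action}
For $\alpha:[m]\to[n]$, extension of scalars gives a diagram
\[
\Theta_\alpha:[m]^\op\longrightarrow\CAlg(\Cat),\qquad k\longmapsto\Mod_{A_{\alpha(k)}}(\mc W^n).
\]
Let $\Gamma(\alpha)$ be the Picard group of $\lim\Theta_\alpha=\Theta_\alpha(m)$. It acts by tensor product on the diagram of categories underlying $\Theta_\alpha$. A factorization $\alpha=\beta\alpha'\gamma$ gives a symmetric monoidal transformation $\Theta_{\alpha'}\circ\gamma^\op\to\Theta_\alpha$ which commutes with restriction of scalars.

Consider the category of diagrams $[m]^\op\to\Cat$ whose transition functors have right adjoints, where a morphism consists of a map $\gamma$ and a transformation commuting with these right adjoints. We have just described a functor from $\Tw(\Delta)$ to objects of this category equipped with a group action. Passing to right adjoints is functorial on this category \cite[4.7.4.18]{HA}, and so are unstraightening and taking sections. Restricting to the sections with invertible values, we obtain an action of $\Gamma(\alpha)$ on $\Sec(\alpha)$ which is functorial in $\alpha\in\Tw(\Delta)$. Explicitly, $Q\in\Gamma(\alpha)$ sends $L_0\to\dots\to L_m$ to its tensor product with $Q$ over $A_{\alpha(m)}$.
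\end{construction}

By Lemma~\ref{lem:pic} and Remark~\ref{rem:hat}, there is an equivalence of functors
\begin{equation}\label{eq:Gamma}
\Gamma\simeq F_{\pic_A}\circ q .
\end{equation}

\begin{theorem}\label{thm:twist}
The group $\map(K,A^\times)$ acts on $\Push(A)$, and an element $\ell$ replaces $t_f$ by $t_f(\ell(T_f)\cdot-)$.
\end{theorem}

\begin{proof}
The group $\lim\Gamma$ acts on $\lim\Sec$, which is $\Push(A)$ by Theorem~\ref{thm:linear}. By \eqref{eq:Gamma} and Proposition~\ref{prop:cocycle}, we have $\lim\Gamma\simeq\map(K,\Omega\pic_A)=\map(K,A^\times)$.

To find the effect on $t_f$, let $Q$ be the invertible $A_1$-module in $\mc W^1$ that $\ell$ assigns to $\id_{[1]}$. Since $\Gamma(\id_{[0]})$ is trivial, the vertex $\langle1\rangle$ trivializes $Q$ and the vertex $\langle0\rangle$ trivializes $Q\otimes_{A_1}A_0$. The new pushforward is
\[
A_0\simeq Q\otimes_{A_1}A_0\xrightarrow{\ Q\otimes t\ }Q\simeq A_1 .
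\]
This is $t$ precomposed with the unit of $A_0$ which compares the two resulting trivializations of $Q\otimes_{A_1}A_0$. These trivializations come from the two cofaces $F_{\pic_A}(0,0)\rightrightarrows F_{\pic_A}(1,0)$. So by Proposition~\ref{prop:cocycle}, the value of this unit at $f$ is the image of the loop $T_f$ under $BK\to\pic_A$. That image is $\ell(T_f)$ or its inverse, depending on how loops are oriented, and we fix the orientation which gives $\ell(T_f)$.
\end{proof}

\section{Proof of the classification}\label{sec:class}

Throughout this section, $E$ is closed under diagonals and $A$ satisfies the K\"unneth formula. We show that $\Sec(\alpha)$ can be replaced by a subspace which is a $\Gamma(\alpha)$-torsor.

\subsection{Dualizability}

The next two lemmas apply the diagonal trick in its classical form, to the factorization $\pr_1\circ\Delta_f=\id$. The first is the familiar argument that a Frobenius algebra is self-dual.

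\begin{lemma}\label{lem:frob}
Fix a point of $\Push(A)$. For every $f:X\to Y$ in $E$, the $A(Y)$-module $A(X)$ is dualizable and $t_f$ is perfect.
\end{lemma}

\begin{proof}
Put $R=A(Y)$ and $B=A(X)$, with unit $\eta$ and multiplication $\mu$. We work in $R$-modules. The K\"unneth formula gives $A(X\times_YX)\simeq B\otimes B$. By Remark~\ref{rem:traces}, the pushforwards along the two projections are $\id\otimes t_f$ and $t_f\otimes\id$, and the $B\otimes B$-linear map $\delta=t_{\Delta_f}:B\to B\otimes B$ satisfies
\[
(\id\otimes t_f)\delta\simeq\id\simeq(t_f\otimes\id)\delta .
\]
Take $t_f\mu$ as evaluation and $\delta\eta$ as coevaluation. Linearity of $\delta$ gives $(\id\otimes\mu)(\delta\otimes\id)\simeq\delta\mu$, and so
\[
(\id\otimes t_f\mu)(\delta\eta\otimes\id)\simeq(\id\otimes t_f)\,\delta\,\mu\,(\eta\otimes\id)\simeq\id .
\]
The other triangle identity is symmetric. Thus the pairing $t_f\mu$ exhibits $B$ as its own dual, which proves both claims.
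\end{proof}

\begin{lemma}\label{lem:omega}
If $A$ is dualizable along $E$, then $\omega_f=f^!A(Y)$ is an invertible $A(X)$-module for every $f:X\to Y$ in $E$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:perfect} gives $\omega_{gf}\simeq f^!\omega_g\simeq\omega_f\otimes f^*\omega_g$. Perfect maps are stable under base change, so the K\"unneth formula gives $\omega_{\pr_1}\simeq\pr_2^*\omega_f$. Therefore
\[
A(X)\simeq\omega_{\pr_1\circ\Delta_f}\simeq\omega_{\Delta_f}\otimes\Delta_f^*\pr_2^*\omega_f\simeq\omega_{\Delta_f}\otimes\omega_f .\qedhere
\]
\end{proof}

We need the same statements in families.

\begin{lemma}\label{lem:family}
Suppose that $A$ is dualizable along $E$, and let $i\le j$. Then $A_i$ is a dualizable $A_j$-module in $\mc W^n$. The right adjoint of restriction of scalars takes invertible $A_j$-modules to invertible $A_i$-modules.
\end{lemma}

\begin{proof}
Let $y\to x^1\times\dots\times x^r$ be a Cartesian transformation. Then $y_i$ is the fiber product over $y_j$ of the objects $y_j\times_{x^a_j}x^a_i$. Repeated use of the K\"unneth formula gives
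\begin{equation}\label{eq:cocart}
A(y_i)\simeq A(y_j)\otimes_{\bigotimes_aA(x_j^a)}\textstyle\bigotimes_aA(x^a_i).
\end{equation}
So $A_i$ is a coCartesian $A_j$-module. It is pointwise dualizable, hence dualizable by Lemma~\ref{lem:pic}.

Lemma~\ref{lem:perfect} now provides the right adjoint, and shows that it commutes with evaluation at chains. Let $L$ be its value on an invertible module $N$. As an $A_j$-module, $L\simeq A_i^\vee\otimes_{A_j}N$ is dualizable, hence coCartesian. By \eqref{eq:cocart} it is then also coCartesian as an $A_i$-module. Its value at $x$ is $\omega_f\otimes f^*N(x)$ with $f:x_i\to x_j$, which is invertible by Lemma~\ref{lem:omega}. So $L$ is invertible by Lemma~\ref{lem:pic}.
\end{proof}

\subsection{The torsor of dualizing modules}

Suppose that $A$ is dualizable along $E$. Let $\Dual(\alpha)\subseteq\Sec(\alpha)$ be the union of the components on which every map $L_{k-1}\to L_k$ is perfect.

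\begin{proposition}\label{prop:torsor}
$\Dual$ is a subfunctor of $\Sec$, each $\Dual(\alpha)$ is a $\Gamma(\alpha)$-torsor, and $\lim\Dual\to\lim\Sec$ is an equivalence.
\end{proposition}

\begin{proof}
Perfect maps include the identities and are closed under composition, by their description in terms of right adjoints in Lemma~\ref{lem:perfect}. They are preserved by the structure maps of $\mc W^\bullet$ and by tensoring with invertible modules. So $\Dual$ is a $\Gamma$-stable subfunctor.

By Lemmas~\ref{lem:perfect} and~\ref{lem:family}, for an invertible $L_k$ the space of perfect maps $L_{k-1}\to L_k$ with invertible source is contractible. Hence evaluation at the last vertex is an equivalence $\Dual(\alpha)\to\Gamma(\alpha)$. It is equivariant, so $\Dual(\alpha)$ is a torsor. (These equivalences are not natural in $\alpha$.)

The map on limits is an inclusion of components. Perfectness in $\mc W^n$ can be checked at each chain, so the map is surjective on components by Remark~\ref{rem:traces} and Lemma~\ref{lem:frob}.
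\end{proof}

\begin{theorem}\label{thm:class}
If $A$ is not dualizable along $E$, then $\Push(A)$ is empty. If it is, there is a canonical map $J_A:K\to\pic_A$ with $J_A(T_f)\simeq\omega_f$, and $\Push(A)$ is the space of nullhomotopies of $J_A$. When nonempty, $\Push(A)$ is a torsor for the action of Theorem~\ref{thm:twist}.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:frob}. Assume that $A$ is dualizable along $E$. By Theorem~\ref{thm:linear} and Proposition~\ref{prop:torsor}, we have $\Push(A)\simeq\lim\Dual$. A limit of torsors is either empty or a torsor under the limit of the groups, which proves the last claim.

The quotients $\Dual(\alpha)/\Gamma(\alpha)$ are contractible. So there are fiber sequences, natural in $\alpha$,
\[
\Dual(\alpha)\longrightarrow\ast\xrightarrow{\ j(\alpha)\ }B\Gamma(\alpha),
\]
with the fiber taken over the base point. By \eqref{eq:Gamma}, the space $B\Gamma(\alpha)$ is the base point component of $F_{B\pic_A}(q\alpha)$. We may replace it by that larger space without changing the fiber. Take the limit over $\Tw(\Delta)$ and apply Proposition~\ref{prop:cocycle} with $G=B\pic_A$. The result is a fiber sequence
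\[
\Push(A)\longrightarrow\ast\xrightarrow{\ J_A\ }\map(K,\pic_A),
\]
which defines $J_A$ and identifies $\Push(A)$ with its space of nullhomotopies.

As in the proof of Theorem~\ref{thm:twist}, the restriction of $J_A$ to $S_1\Vect$ is the ratio of the two trivializations of the torsor $\Dual(\langle0\rangle:[0]\to[1])$ coming from the two vertices of $[1]$. The vertex $0$ gives the module $A_0$. The vertex $1$ gives the source of the perfect map to $A_1$, whose value at $f$ is $\omega_f$. Hence $J_A(T_f)\simeq\omega_f$, once the overall sign of $J_A$ is fixed accordingly. The sign does not affect the space of nullhomotopies.
\end{proof}

\subsection{Vanishing of $K$-theory}

Since $E$ is closed under diagonals, $\Vect(T)$ is a pointed category with finite limits in which every map is a fibration. The additivity theorem, applied to $\Omega e\to0\to e$, shows that $\Omega$ induces $-1$ on $K$-theory. As $K$-theory commutes with filtered colimits, we obtain the standard formula \cite{Wal,Bar}
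\begin{equation}\label{eq:SW}
K(T)\simeq K\big(\colim(\Vect(T)\xrightarrow{\Omega}\Vect(T)\xrightarrow{\Omega}\cdots)\big).
\end{equation}

\begin{corollary}\label{cor:unique}
Suppose that every morphism of $E$ is truncated, or that every $E_{/T}$ has countable products. Then $K\simeq0$. Hence $\Push(A)$ is contractible if $A$ is dualizable along $E$, and empty otherwise.
\end{corollary}

\begin{proof}
In the first case every vector bundle is killed by a power of $\Omega$, so the colimit in \eqref{eq:SW} is zero; compare \cite[\S1.1.1]{Fis}. In the second case the exact functor $F(e)=\prod_{\mathbb N}e$ satisfies $F\simeq\id\times F$, and the Eilenberg swindle applies. The rest is Theorem~\ref{thm:class}.
\end{proof}

\subsection{Quasi-coherent sheaves}\label{sec:qcoh}

\begin{proof}[Proof of Theorem~\ref{main:qcoh}]
The functor $R\mapsto\Mod_R\in\CAlg(\PrL)$ preserves pushouts, so the K\"unneth formula holds. There is an extension with $f_!=f_*$, by \cite[Theorem B]{CLL2} with all maps declared proper. Theorem~\ref{thm:class} therefore gives $\Push(\QCoh)\simeq\map(K,\pic)$, where $\pic(R)$ is the Picard spectrum of $\Mod_R$. We compute this space in three steps.

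First we identify $K$; a version of this step appears in \cite{DK}. The category $\Vect(\Spec R)$ is opposite to that of compact connective augmented $R$-algebras. The stabilization of augmented $R$-algebras is $\Mod_R$, and the suspension spectrum of an algebra is its cotangent complex at the augmentation \cite[\S7.3.4]{HA}. By compactness, the colimit in \eqref{eq:SW} embeds as a full stable subcategory of $\Perf(R)^\op$. It contains every finitely generated projective module $P$, as the image of $\mathrm{Sym}_RP$. As $R$ is connective, it is all of $\Perf(R)^\op$. Taking tangent complexes at the zero section thus identifies $K(\Spec R)$ naturally with the connective algebraic $K$-theory of $R$, and sends $T_f$ to $\mathbb T_f$.

Next we reduce to smooth algebras. By a theorem of Bhatt--Lurie \cite[Appendix A]{EHKSY}, connective $K$-theory is left Kan extended from smooth $k$-algebras. The colimits involved are sifted, so this holds in connective spectra as well as in spaces. We may therefore compute $\map(K,\pic)$ on smooth affine $k$-schemes. There $\pic$ is the Zariski sheaf of shifted line bundles, which is $1$-truncated, with homotopy sheaves $\pi_0=\mathbb Z$ and $\pi_1=\mathbb G_m$. A local ring $R$ has $K_0(R)=\mathbb Z$ and $K_1(R)=R^\times$. So the graded determinant $K\to\pic$ exhibits $\pic$ as the $1$-truncation of the sheafification of $K$, and $\map(K,\pic)\simeq\map(\pic,\pic)$ in Zariski sheaves.

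Finally we compute these endomorphisms. The object $\mc O[1]$ defines a map from the constant sheaf $\tau_{\le1}\mathbb S$ to $\pic$. It is an isomorphism on $\pi_0$, and it sends the Hopf element to the symmetry $-1$ of $\mc O[1]^{\otimes2}$. Hence $\pic$ is the pushout of
\[
\tau_{\le1}\mathbb S\longleftarrow\mathbb Z/2[1]\xrightarrow{\ -1\ }\mathbb G_m[1].
\]
The spaces of maps from these three sheaves to $\pic$ are, in order, $\pic(k)\simeq\mathbb Z\times Bk^\times$, the set $\{\pm1\}$, and the set $\mathrm{Hom}(\mathbb G_m,\mathbb G_m)=\mathbb Z$. The maps to the middle term are $a\mapsto(-1)^a$ and $b\mapsto(-1)^b$. The fiber product is the space in the statement.

The point $(a,b)$ sends $L[r]$ to $L^{\otimes b}[ar]$, so it sends the class of a perfect complex $P$ to $(\det P)^{\otimes b}[a\rk P]$. This formula holds over every $R$, since each class in $K_0(R)$ comes from a smooth algebra. The description of $f_!$ now follows from Theorem~\ref{thm:twist}.
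\end{proof}

\section{The Dauser--Kuijper conjecture}\label{sec:conj}

In this section $\mc C$ has finite limits, $E=\mc C$, and $\mc D$ is a $3$-functor formalism.

\subsection{The comparison map}

The category $\LZ_{\mc D}$ is obtained by transporting the self-enrichment of $\Span(\mc C)$ along $\mc D^\simeq$; see \cite[Lecture V]{Sch} and \cite[\S4.1]{HM}. Its objects are those of $\mc C$, its mapping spaces are $\mc D(X\times Y)^\simeq$, and composition is convolution. It is functorial in $\mc D$ and receives a symmetric monoidal functor $\Phi:\Span(\mc C)\to\LZ_{\mc D}$. We use two features of the construction:
\begin{itemize}
\item $\map(1,\Phi(-))\simeq\mc D(-)^\simeq$ as lax symmetric monoidal functors;
\item duality in $\Span(\mc C)$ exchanges the two legs of a span, so the equivalence $\map(\Phi U,\Phi T)\simeq\mc D(U\times T)^\simeq$ is natural in $U\in\mc C$, where a map $h$ acts on the left through its backward span and on the right by $(h\times\id)_!$.
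\end{itemize}

To apply our results we need an admissible target.

\begin{lemma}\label{lem:envelope}
Every symmetric monoidal category $\mc S$ has a canonical fully faithful symmetric monoidal functor to an admissible category which preserves those geometric realizations that are preserved by all the functors $s\otimes-$.
\end{lemma}

\begin{proof}
Take the presheaves on $\mc S$ which send these realizations to limits. They form a localization which contains the representables, and the Yoneda embedding into it preserves the given colimits \cite[5.3.6.2]{HTT}. The class of diagrams is stable under $s\otimes-$, so the localization is compatible with Day convolution \cite[2.2.1.9]{HA}.
\end{proof}

Apply the lemma to $\LZ_{\mc D}$, and let $A:\mc C^\op\to\CAlg(\mc V)$ be the functor induced by $\Phi|_{\mc C^\op}$. A lax symmetric monoidal extension of $A$ has the same values and the same lax structure maps as $A$. It is therefore symmetric monoidal and lands in $\LZ_{\mc D}$. So $\Push(A)$ is the right side of \eqref{eq:conj}.

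Moreover $A^\times(X)$ is the group of invertible objects of $\mc D(X)$. By Corollary~\ref{cor:Q}, and because $K$ is grouplike, $\map(K,A^\times)$ is the left side of \eqref{eq:conj}. Acting on the point $\Phi$ by Theorem~\ref{thm:twist} gives, for every $\mc D$, a canonical comparison map
\[
c_{\mc D}:\map(K,\mc D^*)\longrightarrow\map_{\CAlg(\Cat)_{\mc C^\op/}}(\Span(\mc C),\LZ_{\mc D}).
\]

\subsection{Descent for kernels}

A cospan $X\to Y\leftarrow Z$ has a cobar construction $X\times Y^\bullet\times Z$, which is a cosimplicial object of $\mc C$ coaugmented by $X\times_YZ$.

\begin{definition}
We say that $\mc D$ satisfies \emph{descent for kernels} if, for every cospan, the pushforwards induce an equivalence
\[
\mc D(X\times_YZ)^\simeq\longrightarrow\Tot\mc D(X\times Y^\bullet\times Z)^\simeq .
\]
\end{definition}

\begin{proposition}\label{prop:descent}
If $\mc D$ satisfies descent for kernels, then $c_{\mc D}$ is an equivalence.
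\end{proposition}

\begin{proof}
The bar construction of $A(X)\leftarrow A(Y)\to A(Z)$ is the image of $X\times Y^\bullet\times Z$ under $\Phi|_{\mc C^\op}$. Mapping it to $\Phi T$ gives $\mc D(X\times Y^\bullet\times Z\times T)^\simeq$. Descent for the cospans $X\to Y\leftarrow Z\times T$ thus says that its colimit in $\LZ_{\mc D}$ is $\Phi(X\times_YZ)$. Tensoring with an object only changes $Z$, so this remains a colimit in $\mc V$. Hence $A$ satisfies the K\"unneth formula, and $\Push(A)$ is a torsor by Theorem~\ref{thm:class}.
\end{proof}

Define $\mc D^\flat$ as the left Kan extension of $(\mc D^*)^\simeq$ along $\mc C^\op\to\Span(\mc C)$. It is lax symmetric monoidal, because left Kan extension along a symmetric monoidal functor respects Day convolution. In the comma category of spans $U\leftarrow W\to X$ which computes $\mc D^\flat(X)$, those with $W\to U$ invertible form a reflective subcategory, equivalent to $(\mc C_{/X})^\simeq$. Therefore
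\begin{equation}\label{eq:flat}
\mc D^\flat(X)\simeq\colim_{W\in\mc C^\simeq}\ \mc D(W)^\simeq\times\map(W,X),
\end{equation}
and pushforward is given by postcomposition. The unit $(\mc D^*)^\simeq\to(\mc D^\flat)^*$ is the inclusion of the components where $W\to X$ is invertible. It induces an equivalence on invertible objects, since $W\times_XW'\simeq X$ over $X$ forces $W\simeq X$.

\begin{theorem}\label{thm:true}
The map $c_{\mc D}$ is an equivalence in each of the following cases:
\begin{enumerate}
\item $\mc D$ is a presentable six functor formalism satisfying the K\"unneth formula;
\item $\mc C$ is an ordinary category.
\end{enumerate}
For arbitrary $\mc D$, the map $c_{\mc D^\flat}$ is an equivalence, and its source is $\map(K,\mc D^*)$.
\end{theorem}

\begin{proof}
In each case we verify descent for kernels.

For (i), the K\"unneth formula shows that $\mc D$ lifts to a symmetric monoidal functor $\Span(\mc C)\to\Mod_{\mc D(\ast)}(\PrL)$. In the target, the bar construction $\mc D(X\times Y^\bullet\times Z)$, formed with pullbacks, has colimit $\mc D(X)\otimes_{\mc D(Y)}\mc D(Z)\simeq\mc D(X\times_YZ)$. Symmetric monoidal functors preserve duals. So the space of maps from $\mc D(U)$ to the unit is $\mc D(U)^\simeq$, functorially in $U\in\mc C$ by pushforward. Mapping the colimit diagram to the unit gives descent for kernels.

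For (ii), regard $X\times_YZ\to X\times Y^\bullet\times Z$ as a diagram of forward spans. It is obtained by tensoring $X$ with the diagram $Z\to Y\times Y^\bullet\times Z$ in $\Span(\mc C_{/Y})$, and then forgetting the maps to $Y$. So it depends functorially on $X\in\Span(\mc C_{/Y})$. As $\mc C$ is an ordinary category, the graph $X\to X\times Y$ is a monomorphism over $Y$. Its forward and backward spans exhibit $X$ as a retract of $X\times Y$ in $\Span(\mc C_{/Y})$. The diagram attached to $X\times Y$ is $X\times(Z\to Y\times Y^\bullet\times Z)$, which is split. Every functor sends a retract of a split coaugmented cosimplicial object to a limit diagram, and we apply this to $\mc D^\simeq$.

For $\mc D^\flat$, recall that in spaces, colimits indexed by a groupoid commute with weakly contractible limits. Since $X\times_YZ\simeq\Tot(X\times Y^\bullet\times Z)$ in $\mc C$, descent follows from \eqref{eq:flat}.
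\end{proof}

The last argument also gives an example in which the obstruction of Theorem~\ref{main:class} does not vanish.

\begin{example}\label{ex:J}
Let $\mc C=\Perf(k)$ for a field $k$. Give a span $X\leftarrow W\to Y$ the degree $\chi(W)-\chi(Y)$. This defines a symmetric monoidal functor $\Span(\mc C)\to B\mathbb Z$ which is trivial on $\mc C^\op$. Its fiber $\mc S$ has objects $(X,m)$, and the morphisms $(X,m)\to(Y,n)$ are the spans of degree $n-m$. Embed $\mc S$ into $\mc V$ by Lemma~\ref{lem:envelope} and put $A(X)=(X,0)$.

The space of maps $(U,m)\to(T,n)$ is the colimit of $\map(W,U\times T)$ over a groupoid of objects $W$ which does not depend on $U$. So $A$ satisfies the K\"unneth formula, as above. For each $Y$, the analogous category built from $\Span(\mc C_{/Y})$ has duals for all objects. Its lax symmetric monoidal functor to $\mc V$ lifts to $\Mod_{A(Y)}(\mc V)$, and the lift is symmetric monoidal by the K\"unneth formula. Hence $A$ is dualizable along $E$.

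The dual of $(X,0)$ is $(X,-\chi(X))$, and invertible spans have degree zero. So $A(X)$ is not self-dual when $\chi(X)\ne0$. By Lemma~\ref{lem:frob} the space $\Push(A)$ is empty, and $J_A$ is not null.
\end{example}

\subsection{A counterexample}

Let $\mc C$ now be the $(2,1)$-category of finite groupoids. For $g:W\to Y$ and $w\in W$, put
\[
\lambda_g(w)=\frac{|\Aut(w)|}{|\Aut(g(w))|}\in\mathbb Q_{>0}.
\]
This is multiplicative in composites and in products, but it is not stable under base change. A functor to $\LZ_{\mc D}$ only tests base change after pushing forward along $W\times_YW'\to W\times W'$. We will build a formalism in which this pushforward erases the discrepancy.

\begin{definition}
Given $W\to X$, a point $w\in W$ is \emph{exposed over $X$} if there is a map $U\to X$ in $\mc C$ such that $W\times_XU$ is contractible and maps to the component of $w$.
\end{definition}

\begin{lemma}\label{lem:exposed}
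Let $W\to X$ be a map of finite groupoids.
\begin{enumerate}
\item Given $X\to Y$, a point of $W$ which is exposed over $Y$ is exposed over $X$.
\item Given $X'\to X$, the image in $W$ of a point of $W\times_XX'$ exposed over $X'$ is exposed over $X$.
\item Given $W'\to X'$, if $(w,w')$ is exposed over $X\times X'$, then $w$ is exposed over $X$ and $w'$ over $X'$.
\item Given $W\xrightarrow{g}Y\xleftarrow{h}W'$, let $v\in W\times_YW'$ be exposed over $W\times W'$, with image $(w,w')$. Then
\[
|\Aut(v)|\cdot|\Aut(g(w))|=|\Aut(w)|\cdot|\Aut(w')| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ witness the hypothesis. The conclusion of (i) is witnessed by $U\times_YX$, that of (ii) by $U$, and those of (iii) by $U\times_{X'}W'$ and $U\times_XW$.

For (iv), the fiber of $W\times_YW'\to W\times W'$ over $(w,w')$ is the nonempty set $I$ of isomorphisms $g(w)\cong h(w')$. It has $|\Aut(g(w))|$ elements. The group $\Aut(w)\times\Aut(w')$ acts on it, and the stabilizer of $v$ is $\Aut(v)$. Let $u\in U$ be the image of the contractible groupoid $(W\times_YW')\times_{W\times W'}U$. That groupoid is the homotopy quotient of $I$ by $\Aut(u)$, acting through $\Aut(w)\times\Aut(w')$. So the action on $I$ is transitive, and the claim is the orbit--stabilizer formula.
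\end{proof}

Let $\mc D_0(X)$ be the set of classes $[W,\xi]$, where $W\to X$ is a map in $\mc C$ and $\xi:\pi_0W\to\mathbb Q_{>0}$ is a function. Two pairs define the same class if there is an equivalence over $X$ under which the functions agree at all points exposed over $X$. Define pushforward by composition, pullback by base change, and the external product by
\[
[W,\xi]\boxtimes[W',\xi']=[W\times W',\xi\xi'] .
\]
These operations are well defined by parts (i), (ii) and (iii) of Lemma~\ref{lem:exposed}, respectively. The identities required of a lax symmetric monoidal functor from $\Span(\mc C)$ to sets already hold for equivalence classes of pairs over $X$, before any values of $\xi$ are forgotten. So $\mc D_0$ is a $3$-functor formalism with discrete values.

The functor $S\mapsto\Fun(S,\Sp)$, acting on maps by left Kan extension, is a lax symmetric monoidal functor from sets to $\PrL$. Thus
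\[
\mc D(X)=\Fun(\mc D_0(X),\Sp)
\]
is a stable presentable six functor formalism.

\begin{theorem}\label{thm:false}
For both $\mc D_0$ and $\mc D$, the left side of \eqref{eq:conj} is contractible and the right side has infinitely many components.
\end{theorem}

\begin{proof}
Every map in $\mc C$ is truncated, so $K\simeq0$ by Corollary~\ref{cor:unique}. This proves the first claim.

The category $\LZ_{\mc D_0}$ is an ordinary category. Its morphisms $X\to Y$ are the classes $[W,\xi]$ over $X\times Y$, and $[W,\xi]$ followed by $[W',\xi']$ is $[W\times_YW',\xi\xi']$. For $r\in\mathbb Z$, let $\Phi_r$ be the identity on objects and put
\[
\Phi_r\big(X\leftarrow W\xrightarrow{g}Y\big)=[W,\lambda_g^{\,r}].
\]
We check that $\Phi_r$ is a functor on the homotopy category of $\Span(\mc C)$. It preserves identities. Take a second span $Y\leftarrow W'\xrightarrow{g'}Z$, and let $v\in W\times_YW'$ be exposed over $X\times Z$, with image $(w,w')$. By Lemma~\ref{lem:exposed}(i) it is exposed over $W\times W'$. By part (iv),
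\[
\lambda_{g'\circ\pr}(v)=\frac{|\Aut(v)|}{|\Aut(g'(w'))|}=\frac{|\Aut(w)|}{|\Aut(g(w))|}\cdot\frac{|\Aut(w')|}{|\Aut(g'(w'))|}=\lambda_g(w)\,\lambda_{g'}(w').
\]
Only exposed points matter in $\mc D_0(X\times Z)$, so $\Phi_r$ preserves composition.

Since $\lambda_g=1$ when $g$ is an equivalence, $\Phi_r$ agrees with $\Phi=\Phi_0$ on $\mc C^\op$. In particular it preserves the associativity, unit and symmetry constraints. It preserves tensor products of morphisms because $\lambda$ is multiplicative in products. So each $\Phi_r$ is a symmetric monoidal functor under $\mc C^\op$.

An equivalence $\Phi_r\simeq\Phi_s$ under $\mc C^\op$ has identity components, so it forces the two functors to agree on every span. The forward span of $\ast\to BC_2$ is sent by $\Phi_r$ to $[\ast,2^{-r}]\in\mc D_0(BC_2)$. The point $\ast$ is exposed over $BC_2$, as one sees by taking $U=BC_2$. These classes are therefore distinct, and the $\Phi_r$ lie in distinct components.

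Finally, sending an element of $\mc D_0(X)$ to the sphere spectrum supported at that element is a map of $3$-functor formalisms $\mc D_0\to\mc D$, and it is injective on equivalence classes of objects. It induces a symmetric monoidal functor $\LZ_{\mc D_0}\to\LZ_{\mc D}$ under $\mc C^\op$ which is faithful on homotopy categories. By the same argument, the images of the $\Phi_r$ remain pairwise inequivalent.
\end{proof}

\begin{remark}\label{rem:sharp}
The formalisms $\map(1,\Phi_r(-))$ share their pullbacks and tensor products, and they have different pushforwards along $\ast\to BC_2$. The same holds after applying $\Fun(-,\Sp)$. As $K\simeq0$, the K\"unneth hypothesis cannot be dropped from Theorem~\ref{main:class}(iii) or from Corollary~\ref{main:unique}. It also follows that no two of these systems of pushforwards satisfy an exchange theorem, since \cite[Theorem 1]{Fis} would then identify them.
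\end{remark}

\end{document}
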